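# Thermalisation and its breakdown due to local constraints in quantum random energy models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local kinetic constraints have been reported to localise the quantum random energy model without fragmenting its Fock space. We determine what happens as the number of spins $N$ tends to infinity. For every translation-invariant finite-range constraint, in any dimension and at any hopping $\Gamma>0$, we prove that infinite-temperature spin correlations at times of order $\sqrt N$ converge to those of the classical constrained model, run at an explicit energy-dependent rate. In particular, the East-constrained model thermalises at every $\Gamma$, so its reported transition at $\Gamma\approx0.17$ does not survive the thermodynamic limit. We then give a different local constraint, on an open chain, for which we prove strong ergodicity breaking at every $\Gamma$. Its Fock space is connected and has extensive typical connectivity, yet almost all eigenstates are non-thermal and an edge spin keeps its memory forever.

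## I. Introduction

An isolated quantum system can serve as its own heat bath when its eigenstates are locally thermal. This is the eigenstate thermalisation hypothesis (ETH) [1]. Random energy models test whether the geometry of Fock space alone can defeat it, because their diagonal energies carry no correlations.

The unconstrained quantum random energy model (QREM) is understood to be ergodic in the spectral bulk [2,3]. Roy and Lazarides [4] allowed a spin to flip only when its right neighbour is up. Using exact diagonalisation and a forward-scattering approximation, they concluded that this model, the EastREM, is fully localised below $\Gamma_c\approx0.17$. A recent study of a closely related model also extrapolates to a non-zero critical hopping [5]. For constrained chains with real-space disorder, numerical studies find both enhanced localisation [6] and delocalisation [7]. The rigorous spectral analysis of the QREM in Ref. [8] concerns low energies. We know of no published theorem on the bulk of the constrained models.

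Here we solve the infinite-temperature dynamics of all translation-invariant constrained QREMs. Our central result is that *the quantum model inherits the relaxation of its classical kinetically constrained counterpart*. This overturns the conclusion of Ref. [4] for the EastREM. The broader proposal of that paper, strong ergodicity breaking without fragmentation, is nevertheless realisable, and we prove it for another constraint.

Several ingredients have precedents. Our self-consistent equations are those of the coherent potential approximation [9], or of free convolution [10]. Artificial damping is gradually replaced by true randomness in recent work on the weakly disordered Anderson model [11,12], which is related to earlier resolvent flows [13]. Moment matching is a standard tool of random matrix theory [14], and our ladder identity is a relative of the $T$-equation [15]. These results do not cover the present problem, where the disorder is not weak and the graph is irregular. The non-ergodic example adapts fragmented chains reconnected at a boundary, which are known to thermalise exponentially slowly [16]. Its order parameter is an edge mode of the kind found in Ref. [17]. We show that with random energies the memory lasts for infinite time.

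### Structure of the paper

Section II explains the mechanism and Sec. III defines the models. Section IV states the results on thermalisation. Section V constructs the non-ergodic model. Section VI proves the theorems of Sec. IV, and Sec. VII discusses their limits.

## II. Overview

Heuristically, an allowed flip has a golden-rule rate of order $\Gamma^2/\sqrt N$. A typical configuration allows of order $N$ flips. Between two flips of one spin, many others therefore occur, each of which completely renews the random energy. The rest of the system dephases any finite region, which should then follow a classical Markov process with the same constraint.

The forward-scattering criterion of Ref. [4] misses this at small sizes. It requires the number of shortest paths leaving a configuration to grow by at most a factor of order $\sqrt N/\ln N$ per step. But any configuration with extensively many allowed flips, including the domain-wall state, has of order $N$ flips that do not interfere with one another. The number of shortest paths of fixed length $j$ is thus of order $N^j$, as in the QREM.

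To prove the Markov picture we must follow of order $N$ collisions. We first represent each Gaussian energy as a refinement of an absorbing potential. We then remove the absorption site by site, controlling the Green's function down to any inverse power of $N$. Finally, we show that interference between different Fock-space sites does not contribute to local spin currents.

## III. Constrained quantum models

Place $N$ spins-1/2 on a periodic cube in $d$ dimensions. Write $x$ for a $\sigma^z$ configuration, $x^i$ for $x$ with spin $i$ flipped, and $|x-y|$ for the Hamming distance. The Hamiltonian is

$$H=\sqrt N\sum_x V_x|x\rangle\langle x|+\Gamma\sum_i c_i\sigma^x_i, \tag{1}$$

where the $V_x$ are independent standard normal variables and $\Gamma>0$ is fixed. The constraint $c_i(x)\in\{0,1\}$ depends on finitely many spins other than $i$. Except in Sec. V, the $c_i$ are translates of one fixed function with mean $\kappa>0$. The EastREM has $c_i=(1+\sigma^z_{i+1})/2$ and $\kappa=1/2$.

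We write $\mathbb E$ for the disorder average, $\langle O\rangle=2^{-N}\operatorname{Tr}O$ and $\operatorname{av}_x=2^{-N}\sum_x$. A *local observable* is a fixed real function of finitely many $\sigma^z_i$.

The classical counterpart of Eq. (1) is the Markov process on $\{\pm1\}^{\mathbb Z^d}$ with generator

$$\mathcal Lf(x)=\sum_i c_i(x)\,[f(x^i)-f(x)].$$

Its semigroup is Feller, with the local functions as a core [18]. It is reversible for the uniform product measure, whose inner product we denote by $(\cdot,\cdot)$. We call it *ergodic* if the kernel of $\mathcal L$ in $L^2$ consists of the constants.

Let $Z_1,Z_2$ be centred normal variables with variances $1$ and $\kappa\Gamma^2$, and put $m_j(\zeta)=\mathbb E(Z_j-\zeta)^{-1}$. For real $E$, define $\omega,\omega'$ in the upper half-plane by

$$m_1(\omega)=m_2(\omega')=m,\qquad \omega+\omega'=E-1/m. \tag{2}$$

There is exactly one solution. Indeed, $q_j(\zeta)=-1/m_j(\zeta)-\zeta$ is bounded and continuous on the closed upper half-plane, with strictly positive imaginary part. Equation (2) reads $\omega'=E+q_1(\omega)$ and $\omega=E+q_2(\omega')$. The composite map sends the half-plane into a compact subset of itself, so it is a strict contraction in the hyperbolic metric.

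The density of states and the flip rate at energy $E\sqrt N$ will be

$$\rho(E)=\frac{\operatorname{Im}m}{\pi},\qquad r(E)=2\Gamma^2\operatorname{Im}\omega'\;\frac{\mathbb E|Z_2-\omega'|^{-4}}{\mathbb E|Z_2-\omega'|^{-2}}. \tag{3}$$

Both are strictly positive. As $\Gamma\to0$, the rate reduces to the golden-rule value $2\pi\Gamma^2\rho(E)$.

## IV. Phenomenology

### A. Dynamics

Let $f(t)=e^{\mathrm iHt}fe^{-\mathrm iHt}$.

**Theorem 1.** *For every $\Gamma>0$, all local observables $a,f$ and every $\tau\ge0$,*

$$\big\langle a\,f(\tau\sqrt N)\big\rangle\longrightarrow\int\rho(E)\,\big(a,e^{\tau r(E)\mathcal L}f\big)\,dE$$

*in probability as $N\to\infty$.*

### B. Eigenstates and infinite times

Let $\{|\alpha\rangle\}$ be an orthonormal eigenbasis, and let a bar denote the infinite-time average at fixed $N$. The autocorrelation used in Ref. [4] is

$$A_x(t)=\frac1N\sum_i\langle x|\sigma_i^z(t)\sigma^z_i|x\rangle.$$

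**Theorem 2.** *Fix any $\Gamma>0$.*

*(a) If the classical process is ergodic, then for every local observable $f$,*

$$\mathbb E\operatorname{av}_\alpha\big(\langle\alpha|f|\alpha\rangle-\langle f\rangle\big)^2\to0,\qquad \mathbb E\operatorname{av}_x\big(\overline{A_x}\big)^2\to0 .$$

*(b) For any constraint and any fixed $p$, the expected fraction of eigenstates with $\max_x|\langle x|\alpha\rangle|^2>N^{-p}$ tends to zero.*

Call a constraint *monotone* if turning a spin up never forbids a flip.

**Corollary 3.** *For a monotone constraint in $d=1$, either the conclusions of Theorem 2(a) hold at every $\Gamma>0$, or each connected component of Fock space contains an exponentially small fraction of the configurations. The EastREM is in the first case.*

*Proof.* We use the standard classical argument [19]. Let $R$ be the range of the constraint.

Suppose that $R$ up spins immediately to the right of a site always permit its flip, as in the East model. The mirror case is identical. Almost surely such a block exists to the right of any site $i$. Extend it leftwards to $i+1$, flip $i$, and undo the extension. A function in the kernel of $\mathcal L$ has zero Dirichlet form, so it is invariant under allowed flips. It is therefore invariant under every single flip, and constant by the zero–one law.

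Otherwise, by monotonicity, $R$ down spins on either side of a site forbid its flip. A block of $2R$ down spins can then be neither destroyed nor created. Applying this to disjoint blocks bounds the fraction of configurations in any component by $(1-4^{-R})^{\lfloor N/2R\rfloor}$. ∎

## V. Minimal non-ergodic constrained model

Group $N=2\ell$ spins on an open chain into $\ell$ cells of two. Label the cell states $\downarrow\downarrow,\downarrow\uparrow,\uparrow\uparrow,\uparrow\downarrow$ by $y_j=0,1,2,3$. A spin flip changes $y_j$ by $\pm1$ modulo 4. Set $y_0=0$ and describe a configuration by its steps $s_j=y_j-y_{j-1}\in\{-1,0,1,2\}$, taken modulo 4.

A flip in cell $j<\ell$ is allowed if it changes $(s_j,s_{j+1})$ by one of the moves

$$(1,0)\leftrightarrow(0,1),\qquad(-1,0)\leftrightarrow(0,-1),\qquad(2,0)\leftrightarrow(1,1).$$

In the last cell we allow the changes $-1\leftrightarrow0\leftrightarrow1\leftrightarrow2$ of $s_\ell$. This defines a Hamiltonian of the form (1) with finite-range constraints and typical connectivity $(3/16+o(1))N$.

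The last non-zero step can always be carried to the right end and removed, after splitting it if it equals 2. Every configuration is therefore connected to the all-down state $o$.

Let $Q(x)$ be the sign of the first non-zero step, with $Q(o)=0$. This observable is quasi-local: it is determined by the first $R$ cells, except on a fraction $4^{-R}$ of the configurations. Its thermal value is $1/3$ throughout the bulk, in the sense that $\mathbb E\langle(Q-\frac13)\Phi(H/\sqrt N)\rangle\to0$ for smooth compactly supported $\Phi$. To see this, delete the hopping terms that involve the first $R$ cells. This changes $H/\sqrt N$ by $O(N^{-1/2})$ and leaves identically distributed blocks. Then let $R\to\infty$.

**Theorem 4.** *For this model and every $\Gamma>0$,*

$$\mathbb E\operatorname{av}_\alpha\big(1-|\langle\alpha|Q|\alpha\rangle|\big)\le\frac{4\Gamma}{\sqrt N}+2^{-N}.$$

*Thus almost all eigenstates violate ETH. Moreover, $\overline{\langle\sigma_2^z(t)\sigma^z_2\rangle}\ge\frac12-o(1)$ in probability.*

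*Proof.* Put $h=H/\sqrt N$ and $\varepsilon=\Gamma/\sqrt N$. The only moves that change $Q$ join $o$ to its two neighbours $o_\pm$. Removing $o$ leaves independent blocks $h_\pm$ on $\{Q=\pm1\}$, of dimensions $n_\pm$. Their spectra are almost surely disjoint. An eigenvector vanishing at $o$ therefore lies in one block and contributes zero to the average.

Given $h_\pm$, a prescribed energy carries an eigenvector not vanishing at $o$ for at most one value of $V_o$. Almost surely, then, the remaining eigenvalues avoid the spectra of $h_\pm$. They solve

$$V_o=\Theta(E):=E+\varepsilon^2\gamma_+(E)+\varepsilon^2\gamma_-(E),\qquad \gamma_\pm(E)=\langle o_\pm|(h_\pm-E)^{-1}|o_\pm\rangle.$$

Such an eigenvector has weights $p_o=1/\Theta'$ on $o$ and $p_\pm=\varepsilon^2\gamma_\pm'/\Theta'$ on the blocks. It contributes $p_o+2\min(p_+,p_-)$, and the $p_o$ sum to one.

Let $\varrho$ be the standard normal density and $\varrho_0$ its maximum. Averaging over $V_o$ gives $\mathbb E\sum_\alpha\min(p_+,p_-)\le I_++I_-$, where

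$$I_\pm=\mathbb E\int\varrho(\Theta)\,\varepsilon^2\gamma_\pm'\;\mathbf 1\{|\gamma_\mp|\ge|\gamma_\pm|\}\,dE .$$

Consider $I_-$. The function $\gamma_-$ increases between its poles and takes each value at most $n_-$ times. The region $|\gamma_-|\le1/\varepsilon$ thus contributes at most $2\varepsilon\varrho_0n_-$.

In the remaining region $|\gamma_+|>1/\varepsilon$. At fixed $E$, the variable $1/\gamma_+$ is $V_{o_+}$ plus an independent real variable. Hence $\gamma_+$ has density at most $\varrho_0/y^2$, and it is independent of $h_-$. This region contributes at most

$$\int_{|y|>1/\varepsilon}\frac{\varrho_0\,dy}{y^2}\;\mathbb E\int\varrho(\varepsilon^2y+E+\varepsilon^2\gamma_-)(1+\varepsilon^2\gamma_-')\,dE\le2\varepsilon\varrho_0(n_-+1).$$

Adding the same estimate for $I_+$ gives $I_++I_-\le4\varepsilon\varrho_02^N$. Since $8\varrho_0<4$, the bound follows.

Finally, let $Q_{\rm d}$ be the diagonal part of $Q$ in the eigenbasis. It is conserved, and the bound gives $\mathbb E\langle(Q-Q_{\rm d})^2\rangle\to0$. Direct counting gives $\langle\sigma_2^zQ\rangle\to2/3$ and $\langle(Q-\frac13)^2\rangle\to8/9$. The Cauchy–Schwarz inequality (Mazur's bound) yields

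$$\overline{\langle\sigma_2^z(t)\sigma^z_2\rangle}\ge\frac{\langle\sigma^z_2(Q_{\rm d}-\frac13)\rangle^2}{\langle(Q_{\rm d}-\frac13)^2\rangle}\to\frac12 .\qquad∎$$

## VI. Multiple-scattering analysis

We return to the models of Sec. III. Write

$$h=H/\sqrt N=V+K,\qquad K=\varepsilon\sum_iX_i,\qquad X_i=c_i\sigma_i^x,\qquad\varepsilon=\Gamma/\sqrt N.$$

Fix a real $E$, and set $\beta=\operatorname{Im}\omega$ and $z=E+\mathrm i\eta$ with $0<\eta\le N^{-1/2}$. Put $\delta=N^{-1/4}$. Throughout, $N$ is large. Constants $C$ may depend on $E$, the model, the observables and any fixed parameters, but not on $N$.

### A. Scattering variables

For a diagonal potential $W$ with $\operatorname{Im}W_x\le0$, define

$$g=(W-\omega)^{-1},\qquad G=(K+W-z)^{-1},\qquad\Psi=Gg^{-1},\qquad F=-\tilde K+\tilde KG\tilde K,$$

where $\tilde K=K+\omega-z$. We also write $g(w)=(w-\omega)^{-1}$ for a scalar $w$. The matrices $G$ and $F$ are complex symmetric, $|g_x|\le1/\beta$, and

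$$G=g+gFg,\qquad\Psi=1+gF=1-G\tilde K,\qquad\|F\|,\|\Psi\|\le CN/\eta. \tag{4}$$

Let $\psi_x=\Psi|x\rangle$. For a second potential $W'$, put $\Delta=g'-g$. The resolvent identity gives

$$G'-G=\Psi\Delta\Psi'^{\,T},\qquad\Psi'-\Psi=\Psi'\Delta F,\qquad F'-F=F'\Delta F. \tag{5}$$

If only the site $u$ changes, then

$$F'_{xy}=F_{xy}+\theta F_{xu}F_{uy},\qquad\psi'_x=\psi_x+\theta F_{xu}\psi_u,\qquad\theta=\frac{\Delta_u}{1-\Delta_uF_{uu}}. \tag{6}$$

In particular, $\psi_u$ and row $u$ of $F$ are multiplied by $(1-\Delta_uF_{uu})^{-1}=1+\Delta_uF'_{uu}$.

Introduce the weights $w_x=(\eta-\operatorname{Im}W_x)|g_x|^2\le1/\beta$. Insert Eq. (4) into the Ward identity $\operatorname{Im}G=G^*(\eta-\operatorname{Im}W)G$. Its diagonal entries give

$$\sum_yw_y|F_{xy}|^2=\beta-\eta+\frac{\operatorname{Im}(g_x^2F_{xx})}{|g_x|^2}-2(\eta-\operatorname{Im}W_x)\operatorname{Re}(g_xF_{xx})\le\beta+3|F_{xx}|. \tag{7}$$

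Consequently $\|\psi_x\|^2\le C/\eta$ whenever $|F_{xx}|\le1$.

### B. Absorbing potentials

**Lemma 5.** *For each $k\ge1$, a standard normal $V$ can be coupled to a variable $\xi$ with values in a compact subset of the open lower half-plane, such that $\Delta=g(V)-g(\xi)$ satisfies*

$$\mathbb E[\Delta^j\mid\xi]=0\quad(1\le j\le k),\qquad\beta\,\mathbb E[|\Delta|^2\mid\xi]=|\operatorname{Im}\xi|\,|g(\xi)|^2=w_*,$$

*where $w_*>0$ is a constant.*

*Proof.* The map $\Omega=1+2\mathrm i\beta g$ takes the lower half-plane onto the unit disc. The law $\mu$ of $\Omega(V)$ has an almost everywhere positive density on the circle. Consider the convex set of moment vectors $(\int\zeta^j\,d\mu')_{j=1}^k$ of probability measures $\mu'$ with $d\mu'/d\mu$ bounded.

For $|\zeta_0|=1$, the Fejér kernel centred at $\zeta_0$ has moments $(1-\frac j{k+1})\zeta_0^j$. This vector is interior to the convex set. Otherwise a separating hyperplane would give a non-constant real trigonometric polynomial that is everywhere at least its Fejér average, which is impossible. Cover the compact curve of Fejér vectors by the interiors of finitely many simplices with vertices in the set. Every vector near the curve is then represented, measurably, by a probability measure bounded by $C\mu$.

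Take $\lambda<1$ close to one and $q=(k+1)(1-\lambda)$. As $\lambda\to1$, the numbers $q^{-1}(\lambda^j-1+q)\zeta_0^j$ approach the Fejér moments uniformly. They are therefore the moments of a Markov kernel $\mathcal Q(\zeta_0,\cdot)\le C\mu$, with $C$ independent of $\lambda$. The kernel $\mathcal R=(1-q)I+q\mathcal Q$ has moments $(\lambda\zeta_0)^j$. Set

$$\mu_0=\frac1{1-q}\sum_{j\ge0}\Big(\frac{-q}{1-q}\Big)^j\mu\mathcal Q^j .$$

This measure has mass one and satisfies $\mu_0\mathcal R=\mu$. It is non-negative for small $q$, because $\mu\mathcal Q^j\le C\mu$.

Draw $\zeta_0$ from $\mu_0$, set $\Omega(\xi)=\lambda\zeta_0$, and draw $\Omega(V)$ from $\mathcal R(\zeta_0,\cdot)$. The first $k$ conditional moments of $\Delta$ vanish, and $\mathbb E[|\Delta|^2\mid\xi]=(1-\lambda^2)/4\beta^2$. The identity $1-|\Omega(\xi)|^2=4\beta|\operatorname{Im}\xi||g(\xi)|^2$ completes the proof. ∎

We take independent copies $(\xi_x,V_x)$ at all sites. Suppose $\xi_u$ is replaced by $V_u$ when $|F_{uu}|\le\delta$. Expanding $\theta$ in a geometric series and averaging over $V_u$ given $\xi_u$ yields

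$$|\mathbb E_u\theta|\le C\delta^k,\qquad\mathbb E_u|\theta|^2\le2w_u/\beta. \tag{8}$$

The constant in the second bound does not depend on $k$.

### C. Damped models

Put $\Sigma=E-\omega'$. By Eq. (2), $g(\Sigma)=m=\mathbb Eg(\xi)$. Call $W$ *damped* if all its values are $\Sigma$ or lie in the range of $\xi$. Then $G$, $\Psi$ and $F$ have bounded norm, and

$$|F_{xy}|\le(Cj/\sqrt N)^j\qquad(1\le j\le|x-y|). \tag{9}$$

To prove this, commute $G$ with $j$ operators $\sigma_i^z$ at sites where $x$ and $y$ differ. This multiplies $G_{xy}$ by $\pm2^j$. Double commutators of $K$ with distinct $\sigma^z_i$ vanish, so the result is a sum of $j!$ terms, each of norm at most $(2\varepsilon)^j\|G\|^{j+1}$.

Fix a local observable $\phi$ supported on a set $S$ of spins. Define the Hermitian operators

$$J=\frac{\mathrm i}2[K,\phi]-\frac{r(E)}{2N}\mathcal L\phi,\qquad M=\Psi^*J\Psi .$$

Thus $J$ compares the quantum current with its proposed classical value.

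Let $\Pi_x$ project onto configurations that agree with $x$ on $S$. Then $\Pi_x[K,\phi]\Pi_x=0$. For damped $W$, the commutators of $\Pi_x$ with $K$, $\Psi$ and $F$ have norm $O(N^{-1/2})$. It follows that

$$\|M\|\le\frac C{\sqrt N},\qquad\|\Pi_xM\Pi_x\|\le\frac CN,\qquad\sum_x|F_{xu}||M_{xu}|\le\frac CN. \tag{10}$$

For the last bound, split the sum with $\Pi_u$ and apply Cauchy–Schwarz to each part.

For $s\in[0,1]$, let $W^s_x$ independently equal $\xi_x$ with probability $s$ and $\Sigma$ otherwise. Put $\mathcal N_x=\{x^i:i\in S\}$. Let $M_x^\circ$ be the conditional mean of $M_{xx}$ given the potential on $\mathcal N_x$.

**Lemma 6.** *For $W=W^s$, uniformly in $s$:*

*(i) $\mathbb E\operatorname{av}_x|F_{xx}|^{2j}\le C_jN^{-j}$ for every integer $j\ge1$;*

*(ii) $\mathbb E\operatorname{av}_x|M_{xx}-M_x^\circ|^2\le CN^{-3}$;*

*(iii) $\operatorname{av}_x|\mathbb EM_{xx}|\le CN^{-3/2}$.*

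*Proof. The endpoint $s=0$.* Here $G=D:=(K-\omega'-\mathrm i\eta)^{-1}$. The operator $K_i=K-\varepsilon X_i$ conserves spin $i$, and $\|[\varepsilon X_i,K_i]\|\le C/N$. Therefore

$$e^{\mathrm itK}=(1+\mathrm it\varepsilon X_i)e^{\mathrm itK_i}+O(t^2/N).$$

Use this in the $i$th term of the derivative of $Y(t)=\langle x|e^{\mathrm itK}|x\rangle$. Since $X_i^2=c_i$, we obtain

$$Y'=-t\,\varsigma_xY+O(t^2/\sqrt N),\qquad\varsigma_x=\varepsilon^2\sum_ic_i(x).$$

Hence $Y(t)=e^{-\varsigma_xt^2/2}+O(|t|^3/\sqrt N)$. Finite-range dependence gives $\operatorname{av}_x|\varsigma_x-\kappa\Gamma^2|^{2j}\le C_jN^{-j}$. By Fourier transformation,

$$D_{xx}\simeq m,\qquad\|D|x\rangle\|^2\simeq\mathbb E|Z_2-\omega'|^{-2},\qquad\|D^2|x\rangle\|^2\simeq\mathbb E|Z_2-\omega'|^{-4}, \tag{11}$$

with errors $O(N^{-1/2})$ in every $L^{2j}(\operatorname{av}_x)$. Since $F_{xx}=(D_{xx}-m)/m^2$, this proves (i) at $s=0$.

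Let $S^+$ contain $S$ and all spins entering its constraints. Let $D_0$ be $D$ with the flips in $S^+$ deleted. Then

$$D|x\rangle=D_0|x\rangle-\varepsilon\sum_{i\in S^+}X_iD_0^2|x\rangle+O(1/N)$$

in norm, because $\|[X_i,D_0]\|=O(N^{-1/2})$. The displayed vectors have distinct configurations on $S^+$, so

$$\sum_y|D_{yx}|^2[\phi(y)-\phi(x)]=\varepsilon^2\mathcal L\phi(x)\,\|D^2|x\rangle\|^2+O(N^{-3/2}).$$

By the resolvent identity, $(\operatorname{Im}\omega'+\eta)$ times the left side equals $\frac{\mathrm i}2(D^*[K,\phi]D)_{xx}$. Therefore

$$N(D^*JD)_{xx}=\mathcal L\phi(x)\Big[\Gamma^2\operatorname{Im}\omega'\,\|D^2|x\rangle\|^2-\frac r2\|D|x\rangle\|^2\Big]+O(N^{-1/2}).$$

Equations (3) and (11) cancel the bracket to leading order. This proves (iii) at $s=0$.

*Interpolation.* For any function of $W^s$, the $s$-derivative of its mean is a sum over $u$. The $u$th term is the mean change on replacing $W_u=\Sigma$ by a fresh copy of $\xi$. In this replacement $\mathbb E_u\Delta_u=0$, so $|\theta|\le C$ and $|\mathbb E_u\theta|\le C|F_{uu}|$.

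We will also restore $W_u$ from $\Sigma$ to $W_u^s$. By Eq. (6), this multiplies $\psi_u$ and row $u$ of $F$ by a factor $1+O(|F_{uu}|)$ that is bounded above and below. It adds a bounded multiple of $F_{xu}\psi_u$ to $\psi_x$, and changes $F_{xx}$ by $O(1/N)$ for $x\ne u$.

*Proof of (i).* Taylor's formula and Eq. (9) give

$$\mathbb E_u|F_{xx}+\theta F_{xu}^2|^{2j}-|F_{xx}|^{2j}\le C|F_{xu}|^2\big(|F_{xx}|^{2j}+|F_{uu}|^{2j}+N^{-j}\big).$$

The bound keeps its form when $W_u$ is restored. Sum over $x$ and $u$, use $\sum_u|F_{xu}|^2\le C$, and apply Gronwall's inequality.

*Proof of (ii).* Changing $W_u$ changes $M_{xx}$ by

$$2\operatorname{Re}(\theta F_{xu}M_{xu})+|\theta F_{xu}|^2M_{uu}. \tag{12}$$

Sum the squares over $u\notin\mathcal N_x$. Neighbours of $x$ in this sum lie in the range of $\Pi_x$ and have $|F_{xu}|^2\le C/N$. More distant sites have $|F_{xu}|^2\le C/N^2$. By Eq. (10), the sum is at most $C(N^{-3}+N^{-2}|F_{xx}|^2)$. The Efron–Stein inequality and (i) give (ii).

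*Proof of (iii).* We use Eq. (12) to differentiate $\mathbb EM_{xx}$, measuring errors in $L^1(\operatorname{av}_x)$. After averaging over the fresh variable and restoring $W_u$, the first term is at most

$$C|F_{uu}|\big(|F_{xu}||M_{xu}|+|F_{xu}|^2/N\big).$$

By Eq. (10) and (i), its sum over $u$ contributes $O(N^{-3/2})$. To the same accuracy, (i) and (ii) reduce the second term to

$$\mathbb E|g(\xi)-m|^2\sum_u\mathbb E\big[|F_{xu}|^2M^\circ_u\big].$$

Let $F^{(u)}$ be obtained by resetting the potential on $\mathcal N_u$ to $\Sigma$. It is independent of $M_u^\circ$, and Eqs. (6) and (9) give $\|(F-F^{(u)})|u\rangle\|\le C/\sqrt N$. At a further cost $O(N^{-3/2})$, each expectation therefore factorises as $\mathbb E|F^{(u)}_{xu}|^2\,\mathbb EM_{uu}$. Thus

$$\operatorname{av}_x|\partial_s\mathbb EM_{xx}|\le C\operatorname{av}_u|\mathbb EM_{uu}|+CN^{-3/2},$$

and Gronwall's inequality gives (iii). ∎

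### D. Removing the damping

**Proposition 7.** *Fix an integer $n\ge1$, and let $W=V$ and $N^{-n}\le\eta\le N^{-1/2}$. Put $d_n(x,y)=\min\{\max\{|x-y|,1\},n\}$. Call $x$ regular if*

$$|F_{xy}|^2\le N^{1/10-d_n(x,y)}\quad\text{for all }y.$$

*The expected fraction of irregular sites is $O(N^{-n})$.*

*Proof. Step 1: an envelope.* Let $P$ be the transition matrix of simple random walk on the full hypercube. Put $L=\lceil N^{1/(1000n)}\rceil$ and $T=(4n+2)\ln N$. For $0\le t\le T$, define

$$B=N^{-19/20}I+\sum_{j=1}^{L^3}L^{18j-9}P^j,\qquad\chi_t=N^{-L^3/4}e^{L^2t},\qquad b_t(x,y)^2=B_{xy}+\chi_t .$$

A $j$-step walk from $x$ to $y$ takes $(j+|x-y|)/2$ steps towards $y$, each with probability at most $j/N$. Hence $(P^j)_{xy}\le2^j(j/N)^{(j+|x-y|)/2}$. This entry vanishes unless $j-|x-y|$ is even and non-negative. Summing geometric series gives

$$b_t(x,y)^2\le3N^{1/20-d_n(x,y)},\qquad(B^2)_{xy}\le2L^{-6}B_{xy}+N^{-L^3/3}. \tag{13}$$

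For the second bound, each $P^j$ occurs at most $L^3$ times in the square of the sum, with coefficient $L^{18j-18}$. The powers $j>L^3$ give the last term.

Also, $B_{xy}\ge(L^9/N)^{|x-y|}$ for $1\le|x-y|\le L^3$. Equation (9) with $j=\min\{|x-y|,L^3\}$ therefore shows that $|F_{xy}|\le b_0(x,y)/2$ for $x\ne y$ when $W=\xi$.

*Step 2: revealing the energies.* Start from $W=\xi$, with $k$ to be chosen. Declare $x$ *dead* at time zero if $|F_{xx}|>b_0(x,x)/2$. By Lemma 6(i), the expected fraction of such sites is smaller than any power of $1/N$. Every other site is *live* until the first time that $|F_{xx}|>\delta$, and is dead thereafter.

Give each site an independent exponential clock of rate one. If $u$ is live when its clock rings, replace $\xi_u$ by $V_u$. Dead sites stay in the operator but are not updated. The decision to reveal $u$ uses no information about $V_u$ beyond $\xi_u$, so Eq. (8) applies. The weights only decrease, since $w_u$ drops from at least $w_*$ to at most $\eta/\beta^2$.

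From now on, consider pairs of initially live sites. Every process indexed by $(x,y)$ is stopped just after the jump at which $x$ or $y$ dies. Write $\tilde F_{xy}$ for the stopped entry, and $[F_{xy}]$ for $F_{xy}$ with its modulus truncated at $b_t(x,y)$.

*Step 3: a truncated martingale.* Let $\mathcal M_{xy}$ start at zero and jump by $(\theta-\mathbb E_u\theta)[F_{xu}][F_{uy}]$ when $u$ is revealed. The truncation implies

$$|[F_{xu}][F_{uy}]|^2\le B_{xu}B_{uy}+\chi_t\big(|[F_{xu}]|^2+|[F_{uy}]|^2\big). \tag{14}$$

By Eqs. (7) and (8), the predictable quadratic variation $\mathcal V_{xy}$ grows at rate at most $C((B^2)_{xy}+\chi_t)$. By Eqs. (13) and (14), both $\mathcal V_{xy}(t)$ and every squared jump up to time $t$ are at most $Cb_t(x,y)^2/L^2$.

The Burkholder–Rosenthal inequality [20] states that

$$\mathbb E|\mathcal M|^{2j}\le C_j\Big(\mathbb E\mathcal V^j+\mathbb E\sum|\text{jump}|^{2j}\Big).$$

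It follows that, for every fixed $j$,

$$\mathbb E\big[|\mathcal M_{xy}|^2;\,|\mathcal M_{xy}|>b_t/2\big]\le C_jL^{2-2j}\,\mathbb E\mathcal V_{xy}. \tag{15}$$

By Eq. (4), $\operatorname{av}_x\sum_y\mathcal V_{xy}\le CTN^{4n+4}$. After applying $\operatorname{av}_x\sum_y$, the left side of Eq. (15) is therefore smaller than any power of $1/N$.

*Step 4: the remainder.* Set $e_{xy}=\tilde F_{xy}(t)-F_{xy}(0)-\mathcal M_{xy}(t)$, and define

$$\Phi_t=\operatorname{av}_x\sum_yw_xw_y|e_{xy}|^2,\qquad\Xi_t=\operatorname{av}_x\sum_yw_xw_y\big(|\tilde F_{xy}|-b_t\big)_+^2 .$$

Since $|F_{xy}(0)|\le b_t/2$, Step 3 gives $\mathbb E\Xi_t\le2\mathbb E\Phi_t+O(N^{-j})$ for every $j$.

When $u$ is revealed, $e_{xy}$ jumps by

$$(\theta-\mathbb E_u\theta)\big(F_{xu}F_{uy}-[F_{xu}][F_{uy}]\big)+(\mathbb E_u\theta)F_{xu}F_{uy}.$$

The first term is centred. Its second factor is at most

$$|F_{xu}-[F_{xu}]|\,|F_{uy}|+|F_{xu}|\,|F_{uy}-[F_{uy}]|$$

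in modulus. By Eq. (8) and the Ward bound (7) at $u$, it contributes at most $(8/\beta)(\beta+3\delta)\Xi_t\le9\Xi_t$ to the drift of $\Phi_t$.

For the second term, the sum of $(\mathbb E_u\theta)F_{xu}F_{uy}$ over live unrevealed $u$ is a matrix of norm at most $C\delta^k\|F\|^2$. Its cross term with $e$ contributes at most $\Phi_t+C\delta^{2k}\|F\|^4$. The squares of the individual jumps contribute $O(\delta^{2k})$. Altogether,

$$\frac d{dt}\mathbb E\Phi_t\le19\,\mathbb E\Phi_t+CN^{4n+4-k/2},\qquad\Phi_0=0 .$$

The rate 19 does not depend on $k$, and $e^{19T}$ is a fixed power of $N$. We can therefore choose $k$ so that $\mathbb E\Xi_T\le N^{-6n-9}$.

*Step 5: conclusion.* We may assume $\max_x|V_x|\le N$, since the complement has probability at most $2^{N+1}e^{-N^2/2}$. All weights are then at least $N^{-n-3}$, so

$$\mathbb E\operatorname{av}_x\sum_y\big(|\tilde F_{xy}(T)|-b_T\big)_+^2\le CN^{-4n-3}.$$

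A site that dies during the process contributes at least $\delta^2/4$ to the inner sum. A clock fails to ring with probability $e^{-T}$. The expected fraction of sites that are dead or unrevealed at time $T$ is thus $O(N^{-4n-2})$.

Now reveal all remaining sites. By Eq. (5), the rank of the change in $F$ is at most their number, and its norm is at most $CN^{n+1}$. The rows and columns of dead sites obey the same norm bound. Summing squared entries gives, for $W=V$ and over all pairs,

$$\mathbb E\operatorname{av}_x\sum_y\big(|F_{xy}|-b_T\big)_+^2\le CN^{-2n}.$$

By Eq. (13), an irregular $x$ contributes at least $N^{-n}$ to the inner sum. ∎

### E. The ladder identity

**Proposition 8.** *Fix $\nu>0$ and a local observable $a$. For $W=V$ and $\eta=\nu/2N$, we have $\mathbb E\langle aG^*JG\rangle\to0$.*

*Proof.* Use Proposition 7 with $n=7$. That proposition concerns $V$ alone, so we may now choose the coupling of Lemma 5 with $k=20$. A superscript $0$ refers to $W=\xi$. Put

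$$M=\Psi^{0*}J\Psi^0,\qquad U=\Psi^*a\Psi.$$

By Eq. (4), $\|F\|\le CN^2$ and $\|U\|\le CN^4$.

Wegner's estimate [21] bounds the averaged density of states of $h$ by $(2\pi)^{-1/2}$, so $\mathbb E\langle|G|\rangle\le C\ln N$. Since $\|J\|\le C/\sqrt N$ and $\|G^0\|\le C$, we may replace both factors $G$ by $G-G^0=\Psi^0\Delta\Psi^T$. This gives

$$\mathbb E\langle aG^*JG\rangle=\mathbb E\operatorname{av}_u\sum_vM_{uv}\,\Delta_u^*\Delta_vU_{uv}+o(1). \tag{16}$$

*Terms with $u\ne v$.* Condition on all $\xi$ and on all $V$ except $V_u,V_v$. This fixes $M$. Use hats for the potential with $\xi_u,\xi_v$ at these two sites and $V$ elsewhere.

Let $\mathcal G$ be the event that $|\hat F_{uu}|,|\hat F_{vv}|,|\hat F_{uv}|\le\delta$. It is determined by the conditioning. By Eq. (5), restricted to $\{u,v\}$, it holds whenever $u$ and $v$ are regular. On $\mathcal G$, the same equation gives

$$\Delta_u\psi_u=\frac{\theta_u(\hat\psi_u+\theta_v\hat F_{uv}\hat\psi_v)}{1-\theta_u\theta_v\hat F_{uv}^2},\qquad\theta_u=\frac{\Delta_u}{1-\Delta_u\hat F_{uu}},$$

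and likewise with $u$ and $v$ exchanged. By Eq. (7), $\|\hat\psi_u\|^2,\|\hat\psi_v\|^2\le CN$. Hence

$$\Delta_u^*\Delta_vU_{uv}=\theta_u^*\theta_v\big(\hat U_{uv}+\theta_v^*\hat F_{uv}^*\hat U_{vv}+\theta_u\hat F_{uv}\hat U_{uu}\big)+O(N|\hat F_{uv}|^2).$$

The variables $\theta_u,\theta_v$ are conditionally independent. In each displayed term one of them occurs exactly once, so averaging produces a factor $O(\delta^k)$ by Eq. (8).

On $\mathcal G$, Eq. (5) also gives $|\hat F_{uv}|\le2|F_{uv}|$ and $|\hat U_{uv}|\le C(|U_{uv}|+N|F_{uv}|)$. The expectation of the $(u,v)$ term in Eq. (16) is therefore at most

$$C\,\mathbb E|M_{uv}|\Big[\delta^k\big(|U_{uv}|+N|F_{uv}|\big)+N|F_{uv}|^2+|U_{uv}|\,\mathbf 1\{u\text{ or }v\text{ irregular}\}\Big]$$

in modulus. Apply $\operatorname{av}_u\sum_{v\neq u}$. By Cauchy–Schwarz, the terms containing $\delta^k=N^{-5}$ are $O(1/N)$. Irregular sites contribute $O(N^{5-7})$.

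It remains to bound the term $N|M_{uv}||F_{uv}|^2$ for regular $u$. Equation (10) and regularity give

$$\sum_{|v-u|=1}|M_{uv}|\le|S|\,\|M\|+\sqrt N\,\|\Pi_uM\Pi_u\|\le CN^{-1/2},$$

$$\sum_{|v-u|\ge2}|F_{uv}|^4\le\sum_{j=2}^6N^{1/5-j}+N^{1/10-7}\|F\|^2\le CN^{-9/5}.$$

Use $|F_{uv}|^2\le N^{-9/10}$ for neighbours and Cauchy–Schwarz for the rest. The result is $N\sum_{v\ne u}|M_{uv}||F_{uv}|^2\le CN^{-2/5}$.

*Terms with $u=v$.* Reset the potential on $\mathcal N_u\cup\{u\}$ to $\Sigma$. Let $U_u^\circ$ be the resulting value of $U_{uu}$ if the resulting $|F_{uu}|$ is at most one, and zero otherwise. Then $|U^\circ_u|\le CN$.

If all sites of $\mathcal N_u\cup\{u\}$ are regular, Eq. (5) gives $|U_{uu}-U^\circ_u|\le CN^{11/20}$. The other sites $u$ have expected fraction $O(N^{-7})$. Using $|M_{uu}|\le C/N$ and Lemma 6(ii), the diagonal part of Eq. (16) becomes

$$\operatorname{av}_u\mathbb E\big[|\Delta_u|^2M_u^\circ U_u^\circ\big]+o(1).$$

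The three factors depend on disjoint sets of sites, so they are independent. By Lemma 6(iii), the first term is at most $CN\operatorname{av}_u|\mathbb EM_{uu}|=O(N^{-1/2})$. ∎

### F. Proofs of Theorems 1 and 2

*Theorem 1.* Take $W=V$ and $\eta=\nu/2N$. The resolvent identity gives

$$(G^*JG)_{xx}=\eta\Big(G^*\big(\phi-\tfrac r\nu\mathcal L\phi\big)G\Big)_{xx}-\phi(x)\operatorname{Im}G_{xx}.$$

By Eq. (4), Proposition 7 and $\mathbb Eg_x=m$, we have $\mathbb E\langle a\phi\operatorname{Im}G\rangle\to\operatorname{Im}m\,(a,\phi)$. Proposition 8 thus implies

$$\frac\eta\pi\,\mathbb E\langle aG^*fG\rangle\to\rho(E)\,\big(a,\nu(\nu-r(E)\mathcal L)^{-1}f\big) \tag{17}$$

for $f=\phi-(r/\nu)\mathcal L\phi$.

Such $f$ are dense in the supremum norm, by the core property. The left side of Eq. (17) is bounded by $\|a\|_\infty\|f\|_\infty\rho_N(E)$, where $\rho_N=\mathbb E\langle\operatorname{Im}G\rangle/\pi$. Hence Eq. (17) holds for every local $f$.

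The probability densities $\rho_N$ are uniformly bounded by Wegner's estimate. They are tight because $\mathbb E\langle h^2\rangle=1+\kappa\Gamma^2$. We may therefore integrate Eq. (17) over $E$. Taking $a=f=1$ shows that $\int\rho=1$.

Now take $a=f$. With $E_\alpha$ the eigenvalues of $h$, define the symmetric measure

$$\mu_N=\mathbb E\,2^{-N}\sum_{\alpha,\alpha'}|\langle\alpha|f|\alpha'\rangle|^2\,\delta_{N(E_\alpha-E_{\alpha'})}.$$

Its Fourier transform is $\mathbb E\langle f\,f(\tau\sqrt N)\rangle$. Let $\mu_\infty$ be the symmetric measure with Fourier transform $\int\rho\,(f,e^{|\tau|r\mathcal L}f)\,dE$. By the spectral theorem it is a mixture of Cauchy laws and an atom at zero. The integrated form of Eq. (17) is

$$\int\frac{\nu^2}{\nu^2+\lambda^2}\,d\mu_N(\lambda)\to\int\frac{\nu^2}{\nu^2+\lambda^2}\,d\mu_\infty(\lambda)\qquad\text{for all }\nu>0 .$$

These are Stieltjes transforms in $\lambda^2$, and both measures have mass $(f,f)$. Thus $\mu_N\to\mu_\infty$ weakly, and their Fourier transforms converge. Since $H$ is real, $\langle af(t)\rangle$ is symmetric in $a$ and $f$. Polarisation therefore proves Theorem 1 for the disorder average.

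By Duhamel's formula, $\langle af(\tau\sqrt N)\rangle$ is Lipschitz in $V\in\ell^2$ with constant $C\tau N2^{-N/2}$. The Gaussian Poincaré inequality gives convergence in probability. ∎

*Theorem 2(a).* Let $\langle f\rangle=0$. Since $r(E)>0$, ergodicity gives $\mu_\infty(\{0\})=0$. Weak convergence then yields

$$\limsup_N\mathbb E\langle\bar f^{\,2}\rangle=\limsup_N\mu_N(\{0\})=0.$$

Both $\operatorname{av}_\alpha\langle\alpha|f|\alpha\rangle^2$ and $\operatorname{av}_x\langle x|\bar f|x\rangle^2$ are at most $\langle\bar f^{\,2}\rangle$. The claim for $A_x$ follows on taking $f=\sigma_i^z$ and using Jensen's inequality and translation invariance in law. ∎

*Theorem 2(b).* We may take $p$ to be a positive integer. Apply Proposition 7 with $\eta=N^{-p-1}$ and $n=2p+2$. For regular $x$ and $|E_\alpha-E|\le\eta$,

$$|\langle x|\alpha\rangle|^2\le2\eta\operatorname{Im}G_{xx}\le C\eta<N^{-p}.$$

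An eigenstate in this window that violates the bound must therefore put weight more than $N^{-p}$ on irregular sites. The total weight of all eigenstates on those sites equals their number. The expected fraction of violating eigenstates in the window, divided by $2\eta$, is thus $O(1/N)$. Integrate over $E$, again using Wegner's estimate and tightness. ∎

## VII. Discussion

With independent Fock-space energies, a translation-invariant constraint determines which classical process governs local relaxation. The density of states and the clock rate depend on the constraint only through $\kappa$. The classical East process is ergodic, so the EastREM has no phase with local memory at infinite temperature for any fixed $\Gamma>0$. Theorem 4 shows what can succeed instead: a bottleneck at which the whole system loses its extensive connectivity, so that distant spins can no longer dephase it.

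The results have definite limits. Theorems 1 and 2 average over initial configurations or eigenstates. They say nothing about a prescribed atypical state, such as the domain wall, or about non-zero energy density, where Ref. [4] also reports localisation. We do not determine level statistics or fractal dimensions. Nor do we locate the crossover when $\Gamma$ decreases with $N$, for which the QREM estimate [3] suggests the scale $1/(\sqrt N\ln N)$. Finally, the memory in Theorem 4 sits at an edge. Whether a local constraint with connected Fock space can protect extensively many local memories against uncorrelated disorder remains open.

## References

1. L. D'Alessio, Y. Kafri, A. Polkovnikov and M. Rigol, Adv. Phys. **65**, 239 (2016).
2. C. R. Laumann, A. Pal and A. Scardicchio, Phys. Rev. Lett. **113**, 200405 (2014); C. L. Baldwin *et al.*, Phys. Rev. B **93**, 024202 (2016).
3. T. Scoquart, I. V. Gornyi and A. D. Mirlin, arXiv:2402.10123 and arXiv:2502.16219.
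4. S. Roy and A. Lazarides, *Strong ergodicity breaking due to local constraints in a quantum system*, arXiv:1912.06660.
5. A. Lazarides, arXiv:2605.00091.
6. K. Royen, S. Mondal, F. Pollmann and F. Heidrich-Meisner, arXiv:2310.00482.
7. P. Sierant *et al.*, arXiv:2103.14020.
8. C. Manai and S. Warzel, Commun. Math. Phys. **402**, 1259 (2023).
9. P. Soven, Phys. Rev. **156**, 809 (1967); B. Velický, Phys. Rev. **184**, 614 (1969).
10. S. T. Belinschi and H. Bercovici, J. Anal. Math. **101**, 357 (2007).
11. OpenAI, *Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three*, preprint (2026), github.com/openai/math.
12. F. Yang and J. Yin, arXiv:2612.36895.
13. P. von Soosten and S. Warzel, *Random characteristics for Wigner matrices*, Electron. Commun. Probab. **24** (2019).
14. T. Tao and V. Vu, Acta Math. **206**, 127 (2011).
15. L. Erdős, A. Knowles, H.-T. Yau and J. Yin, Commun. Math. Phys. **323**, 367 (2013); A. Black, R. Drogin and F. Hernández, *Self-consistent equations and quantum diffusion for the Anderson model*, preprint (2025).
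16. Y. Han, X. Chen and E. Lake, arXiv:2401.11294; C. Wang *et al.*, arXiv:2501.13930; Y. Li *et al.*, arXiv:2503.14608.
17. T. Rakovszky, P. Sala, R. Verresen, M. Knap and F. Pollmann, Phys. Rev. B **101**, 125126 (2020).
18. T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chap. I.
19. N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli, Probab. Theory Relat. Fields **140**, 459 (2008).
20. D. L. Burkholder, Ann. Probab. **1**, 19 (1973); for continuous time, K. Dzhaparidze and E. Valkeila, Probab. Theory Relat. Fields **85**, 105 (1990).
21. F. Wegner, Z. Phys. B **44**, 9 (1981).
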